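\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
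\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\title[Algebraic $K$-Theory of Quantum Groups]{Lusztig's Root Vectors and the Algebraic $K$-Theory of Quantum Groups and Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $G$ a simply connected complex semisimple group, and $q$ not a root of unity, we determine the algebraic $K$-theory of the quantum coordinate algebra $\OO_q(G)$ and of every quantum flag manifold $\OO_q(G/L_S)$. In all degrees the groups agree with those of the classical varieties. In particular, every finitely generated projective $\OO_q(G)$-module is stably free, and for $0<q<1$ a quantum flag manifold has the same $K_0$ as its $C^*$-completion. These results follow from a $q$-deformation of Merkurjev's comparison theorem, which recovers the ordinary $K$-theory of any noetherian $\OO_q(G)$-comodule algebra from its equivariant $K$-theory. The proof uses a Dolbeault complex like that of \'O Buachalla and Somberg, in which Lusztig's positive root vectors are anti-holomorphic vector fields on the full quantum flag manifold.
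\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic facts about Drinfeld--Jimbo quantum groups is that operator $K$-theory does not detect the deformation. This was shown by Nagy \cite{Nagy} for quantum $\mathrm{SU}_n$, and by Neshveyev and Tuset \cite{NT} for all the compact quantum groups and their flag manifolds. However, differential calculi, connections, and holomorphic structures live over the dense coordinate algebras $\OO_q(G)$ and $\OO_q(G/L_S)$. The vector bundles of this geometry are the finitely generated projective modules over these algebras, and their stable classification is a problem of algebraic $K$-theory.

This raises the question of whether algebraic $K$-theory is also undeformed. Classically, the $K$-groups of $G$ were found by Levine \cite{Levine}, those of flag varieties by Quillen \cite{Quillen} and Panin \cite{Panin}, and Merkurjev \cite{Merk} derived such results from a general comparison of equivariant and ordinary $K$-theory. Much less is known in the quantum setting. Lehrer and Zhang \cite{LZ} computed the \emph{equivariant} $K$-groups of quantum homogeneous spaces. For $\mathrm{SL}_n$, the equality $K_0=\bZ$ can be obtained by localising quantum matrices and using the isomorphism $\OO_q(\mathrm{GL}_n)\cong\OO_q(\mathrm{SL}_n)[z^{\pm1}]$ of \cite{LS}. The rank one examples are generalised Weyl algebras, accessible by the methods of \cite{Hodges}. To our knowledge, the general question has remained open even for $K_0$. There is no formal reason for a positive answer, since $K_1$ of a quantum torus does depend on $q$.

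One of our tools is a complex like that of \'O Buachalla and Somberg \cite{OBS}. They regard Lusztig's positive root vectors as anti-holomorphic tangent vectors, and so obtain a Dolbeault complex, and a Borel--Weil theorem, for the $A$-series full quantum flag manifolds. The reduced decompositions for which the root vectors span a quantum tangent space have since been classified in \cite{CHP}. We have no need to multiply forms, and this lets us work in every type. The root vectors enter twice. First, they present the full quantum flag manifold as a bundle of quantum affine spaces over its projective model, from which we deduce that forgetting the holomorphic structure is an equivalence on $K$-theory. Second, their Dolbeault complex provides push-forward maps on the holomorphic side.

The main result applies to any left noetherian $\OO_q(G)$-comodule algebra $A$. Denoting by $K'$ the $K$-theory of finitely generated modules, and by $R(G)$ the representation ring, we obtain a spectral sequence
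\[
\Tor^{R(G)}_p\!\big(K'^{\,G}_n(A),\bZ\big)\;\Longrightarrow\;K'_{p+n}(A).
\]
It comes from an equivalence of spectra (Theorem \ref{thm:comparison}). For $G$ of rank $r$, and any $n\geq0$, we deduce that
\[
K_n(\OO_q(G))\cong\bigoplus_{p=0}^{r}\Lambda^p(\bZ^r)\otimes K_{n-p}(\bC),
\qquad
K_n(\OO_q(G/L_S))\cong K_n(\bC)^{|W/W_S|}.
\]
The group $K_0(\OO_q(G/L_S))$ is generated by the homogeneous vector bundles, and for $0<q<1$ it maps isomorphically onto the operator $K_0$-group.

Several classical ideas are used along the way. The passage from the torus to the Borel subgroup adapts arguments of Quillen \cite{Quillen} and Thomason \cite{Thomason}. The passage from the Borel subgroup to $G$ follows the use of Demazure operators in topological $K$-theory by Harada, Landweber, and Sjamaar \cite{HLS}. The underlying induction functors are those of Andersen, Polo, and Wen \cite{APW}, which Tanisaki \cite{Tanisaki} has related to Dolbeault cohomology for the irreducible quantum flag manifolds. A separate argument is needed for $\OO_q(G)$, whose $K$-groups carry no evident product. Here we use the braiding.

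\subsection{Summary of the Paper}

In \textsection2 we fix notation and state the results quoted from the literature.

In \textsection3 we build a Dolbeault complex with coefficients from the root vectors, and show that $K$-theory does not see holomorphic structures.

In \textsection4 we construct Demazure operators on higher $K$-groups, and use them to express torus-equivariant $K$-theory in terms of $G$-equivariant $K$-theory.

In \textsection5 we prove the comparison theorem.

In \textsection6 we apply it to quantum homogeneous spaces and to $\OO_q(G)$, treat some examples, and pose two problems.

An appendix contains the version of Quillen's theorem on filtered rings that we need.

\section{Preliminaries}

Throughout, $q\in\bC^\times$ is not a root of unity, and algebras are unital and over $\bC$. We use Sweedler notation.

\subsection{Quantum Groups and Root Vectors}

Let $G$ be a simply connected complex semisimple group of rank $r$, with Weyl group $W$, weight lattice $\PP$, simple roots $\alpha_i$, and fundamental weights $\varpi_i$. Let $U_G=U_q(\mathfrak g)$ have generators $E_i,F_i,K_i^{\pm1}$, with the conventions of \cite{OBS}. We denote by $U^+$ and $U^-$ the subalgebras generated by the $E_i$, and by the $F_i$, respectively. The simple type-$1$ module of highest weight $\mu$ is denoted by $V_\mu$, and $\OO_q(G)$ is the Hopf algebra spanned by the matrix coefficients of these modules. It is noetherian \cite[I.8]{BG} and has finite global dimension \cite{GZ}.

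A reduced decomposition of the longest element $w_0\in W$ orders the positive roots as $\beta_1,\dots,\beta_d$ and determines Lusztig's root vectors $E_{\beta_k}$. Their ordered monomials form a basis of $U^+$. For $j<k$, the Levendorskii--Soibelman relations \cite[I.6]{BG} state that, for some integer $c_{jk}$,
\begin{equation}\label{eq:LS}
E_{\beta_k}E_{\beta_j}-q^{c_{jk}}E_{\beta_j}E_{\beta_k}\in\bC\big\langle E_{\beta_{j+1}},\dots,E_{\beta_{k-1}}\big\rangle .
\end{equation}
Thus $U^+$ is an iterated Ore extension of $\bC$, and the same holds for $U^-$. All our Ore extensions are taken with respect to automorphisms.

\subsection{Equivariant Modules and Induction}\label{ss:equiv}

Let $U_T$ be generated by the $K_i^{\pm1}$, and let $U_B=U_TU^+$. For $S\subseteq\{1,\dots,r\}$, let $U_{P_S}$ be generated by $U_B$ and the $F_i$ with $i\in S$. Let $U_{L_S}$ be its Levi subalgebra, and $W_S$ the Weyl group of $L_S$. We abbreviate $P_{\{i\}}$ and $L_{\{i\}}$ to $P_i$ and $L_i$.

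For $H$ any of these subgroups, $\Rep H$ denotes the category of locally finite $U_H$-modules with weights in $\PP$, and $\rep H$ its finite-dimensional objects. We also allow $H$ to be a subtorus of $T$, possibly trivial, and then $\Rep H$ consists of the vector spaces graded by its character lattice. The one-dimensional $U_B$-module of weight $\lambda$ is denoted by $\bC_\lambda$.

From now on, $A$ is a left noetherian algebra in $\Rep G$, that is, a left noetherian right $\OO_q(G)$-comodule algebra. We write $\Mod^H(A)$ for the category of left $A$-modules in $\Rep H$, and $\md^H(A)$ for those that are finitely generated over $A$. For $V\in\Rep H$ we have an exact functor $M\mapsto M\otimes V$, with $A$ acting on the first factor. By local finiteness, every object of $\md^H(A)$ is a quotient of some $A\otimes V$, with $V\in\rep H$.

For $T\subseteq H\subseteq H'$, the restriction functor $\res$ has a right adjoint $\Ind_H^{H'}$. It sends $M$ to the largest submodule of $\Hom_{U_H}(U_{H'},M)$ lying in $\Rep H'$, and it commutes with filtered colimits. It extends to equivariant $A$-modules by $(af)(u)=(u_{(1)}a)f(u_{(2)})$. For $Y,V\in\Rep H'$, we have the \emph{tensor identities}
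\begin{equation}\label{eq:tensor}
Y\otimes\Ind(M)\cong\Ind(Y\otimes M),\qquad \Ind(M)\otimes V\cong\Ind(M\otimes V).
\end{equation}
They send $y\otimes f$ to $u\mapsto u_{(1)}y\otimes f(u_{(2)})$, and $f\otimes v$ to $u\mapsto f(u_{(1)})\otimes u_{(2)}v$. Each is $A$-linear when the left-hand tensor factor is an equivariant $A$-module.

The functors $\Ind_T^{H}$ are exact. The injective objects of $\Rep B$ are the direct sums of the modules $J_\lambda:=\Ind_T^B(\bC_\lambda)$. By \eqref{eq:tensor}, they remain injective when tensored, on either side, with any object of $\Rep B$.

\subsection{Algebraic $K$-Theory}

We denote by $K'^{\,H}(A)$ the $K$-theory spectrum of the abelian category $\md^H(A)$, and by $K'^{\,H}_n(A)$ its homotopy groups, omitting $H$ when it is trivial. If $A$ has finite global dimension, then $K'(A)\simeq K(A)$. We use the resolution, additivity, d\'evissage, and localisation theorems of \cite{Quillen}.

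The spectrum $K'^{\,H}(A)$ can also be computed from bounded complexes in $\Mod^H(A)$ with finitely generated cohomology \cite[1.9.8, 1.11.7]{TT}. So an exact functor to bounded complexes, which preserves finite generation of cohomology, induces a map on $K$-theory. Naturally quasi-isomorphic functors induce homotopic maps.

Put $\bk:=K(\bC)$, a commutative ring spectrum. Since $K$-theory is lax symmetric monoidal \cite{BGT}, the spectrum $K(\rep H)$ is an associative $\bk$-algebra and $K'^{\,H}(A)$ is a right module over it. D\'evissage gives
\[
K_*(\rep H)\cong K_*(\bC)\otimes R(H),
\]
where $R(B)=R(T)=\bZ[\PP]$ and $R(P_S)=R(L_S)=\bZ[\PP]^{W_S}$. The ring $R(G)$ is polynomial in the classes $[V_{\varpi_i}]$, and it acts on $\bZ$ through the dimension.

\subsection{Demazure Operators}\label{ss:dem}

On $R(T)$ consider the operators
\[
\delta_i(f):=\frac{f-e^{\alpha_i}s_i(f)}{1-e^{\alpha_i}} .
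\]
They are idempotent and satisfy the braid relations, and so define operators $\delta_w$, for $w\in W$. These are linearly independent over $R(T)$. Moreover, as operators,
\begin{equation}\label{eq:leibniz}
\delta_i\circ f=s_i(f)\,\delta_i+\frac{f-s_i(f)}{1-e^{\alpha_i}},\qquad f\in R(T).
\end{equation}
The ring $R(L_S)$ is free over $R(G)$ of rank $|W/W_S|$ \cite{Steinberg}. The $R(G)$-valued pairing $(f,g)\mapsto\delta_{w_0}(fg)$ on $R(T)$ is perfect \cite[Proposition 1.6]{KL}. Hence there are $a_w,b_w\in R(T)$ such that
\begin{equation}\label{eq:dual}
f=\sum_{w\in W}b_w\,\delta_{w_0}(a_wf),\qquad\text{for all }f\in R(T).
\end{equation}

For $\mu$ dominant, the \emph{Demazure module} $V_w(\mu)\subseteq V_\mu$ is the $U_B$-submodule generated by a vector of weight $w\mu$. Kashiwara's theorem \cite{Kashiwara} states that, whenever $s_iw>w$,
\begin{equation}\label{eq:kash}
V_{s_iw}(\mu)=U_{P_i}V_w(\mu),\qquad \ch V_{s_iw}(\mu)^*=\delta_i\big(\ch V_w(\mu)^*\big).
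\end{equation}
The integral forms of these modules are spanned by subsets of the global basis, and so \eqref{eq:kash} holds for our numerical $q$; see also \cite{RH}.

\section{A Dolbeault Complex with Coefficients}

In this section we put the root vectors to their two uses. It helps to keep in mind the case $A=\OO_q(G)$. Here $\md^T(A)$ is the category of finitely generated modules over the full quantum flag manifold, while $\md^B(A)$ is the category of coherent sheaves on the projective quantum flag variety \cite{BK}. To extend an action of $U_T$ to one of $U_B$ is to let the root vectors act, and so, in the spirit of \cite{OBS}, to give a holomorphic structure.

\subsection{The Root Vector Resolution}

\begin{prop}\label{prop:res}
The trivial $U^+$-module has a weight-graded free resolution
\[
0\to U^+\otimes\Lambda_d\to\cdots\to U^+\otimes\Lambda_1\to U^+\to\bC\to0,
\]
where $\dim\Lambda_k=\binom dk$, and $\Lambda_1$ is the span of the root vectors.
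\end{prop}

\begin{proof}
Choose an integer $c>1$ larger than the length of every monomial occurring on the right-hand side of \eqref{eq:LS}. Filter $U^+$ by giving $E_{\beta_k}$ degree $c^k$. The associated graded algebra is a quantum affine space on the root vectors. Its Koszul resolution has the stated form, and lifts to a filtered free resolution over $U^+$ with the same generators \cite[\textsection7.6]{MR}. All lifts can be chosen homogeneous for the weight grading.
\end{proof}

Regard the terms as the $U_B$-modules $U_B\otimes_{U_T}\Lambda_k$ and take graded duals. We obtain an injective resolution in $\Rep B$,
\[
0\to\bC\to\Omega^0\to\cdots\to\Omega^d\to0,\qquad \Omega^k=\Ind_T^B(\Lambda^k),\quad\Lambda^k:=\Lambda_k^* .
\]

\begin{defn}
For $P=P_S$, and $M\in\Mod^B(A)$, the \emph{Dolbeault complex} of $M$ is the complex in $\Mod^P(A)$ given by
\[
\Dol_P(M):=\Ind_B^P(M\otimes\Omega^\bullet)\cong\Ind_T^P(M\otimes\Lambda^\bullet).
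\]
\end{defn}

For $A=\bC$ and $P=G$, the terms of $\Dol_G(\bC_\lambda)$ are sums of line modules over the full quantum flag manifold, and the first differential is given by the action of the root vectors. In the $A$-series, the model for this construction is the twisted Dolbeault complex of \cite[\textsection6]{OBS}.

\begin{lem}\label{lem:dol}
The functor $\Dol_P$ has the following properties.
\begin{enumerate}
\item It is exact, and commutes with filtered colimits and with forgetting the $A$-action. Its cohomology is the derived induction of the underlying $U_B$-module.
\item For $Y,V\in\Rep P$, there are natural quasi-isomorphisms
\[
\Dol_P(Y\otimes M)\simeq Y\otimes\Dol_P(M),\qquad\Dol_P(M\otimes V)\simeq\Dol_P(M)\otimes V,
\]
which are $A$-linear in the same sense as \eqref{eq:tensor}.
\item Suppose that $\Dol_P(V)$ has finite-dimensional cohomology for all $V\in\rep B$. Then $\Dol_P(M)$ has finitely generated cohomology for all $M\in\md^B(A)$.
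\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because $\Ind_T^P$ is exact and $M\otimes\Omega^\bullet$ is an injective resolution of $M$ in $\Rep B$.

The first map in (2) is a tensor identity. For the second, both $M\otimes V\otimes\Omega^\bullet$ and $M\otimes\Omega^\bullet\otimes V$ map quasi-isomorphically to $M\otimes\Omega^\bullet\otimes V\otimes\Omega^\bullet$. These are bounded complexes of injective objects of $\Rep B$, so the maps remain quasi-isomorphisms after induction. Now apply \eqref{eq:tensor}.

For (3), choose an exact sequence $0\to M'\to A\otimes V\to M\to0$, with $V\in\rep B$. It gives an exact sequence
\[
A\otimes H^j\Dol_P(V)\to H^j\Dol_P(M)\to H^{j+1}\Dol_P(M').
\]
Since $A$ is noetherian and the complexes vanish above degree $d$, the claim follows by descending induction on $j$.
\end{proof}

\subsection{Forgetting the Holomorphic Structure}

Consider next $\Gamma:=\Omega^0=\Ind_T^B(\bC)$. This is an algebra in $\Rep B$, with product $(fg)(u)=f(u_{(1)})g(u_{(2)})$. It quantises the functions on $B/T$, the fibre of $G/T\to G/B$. As a vector space it is the graded dual of $U^+$, and we grade it by height. The root vectors lower this degree, so each $\Gamma_{\leq n}$ is a $U_B$-submodule.

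\begin{thm}\label{thm:forget}
Restriction induces an equivalence $K'^{\,B}(A)\simeq K'^{\,T}(A)$.
\end{thm}

\begin{proof}
The Drinfeld pairing of $U^+$ with $U^-$ is non-degenerate \cite[8.30]{Jantzen}. It identifies $\Gamma$ with $U^-$, up to reversing the product and rescaling products of weight vectors by powers of $q$. These changes preserve the form of the relations \eqref{eq:LS}. Hence $\Gamma$ is an iterated Ore extension, with one homogeneous generator for each root vector. By Proposition \ref{prop:quillen}, the functor $M\mapsto M\otimes\Gamma$ induces an equivalence from $K'^{\,B}(A)$ to the $K$-theory of $\md^B(A;\Gamma)$, the category of finitely generated $A$-$\Gamma$-bimodules in $\Rep B$.

Now $\Gamma$ is a right coideal subalgebra of $\OO_q(B)\cong\Gamma\otimes\OO(T)$, and $\OO_q(B)$ is free over it. By Takeuchi's theorem \cite{Takeuchi}, the functor $Y\mapsto Y/Y\Gamma_{>0}$ is an equivalence from right $\Gamma$-modules in $\Rep B$ to $\Rep T$. It commutes with tensoring on the left by objects of $\Rep B$, and so it identifies the left $A$-modules on the two sides. In both categories the finitely generated objects are the noetherian ones. We therefore obtain an equivalence $\md^B(A;\Gamma)\simeq\md^T(A)$, and it sends $M\otimes\Gamma$ to the restriction of $M$.
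\end{proof}

\section{Demazure Operators on Higher $K$-Groups}

In this section we show that the functors
\[
D_i:=\res\circ\Dol_{P_i}
\]
act on $K'^{\,B}_n(A)$ with the same relations as the operators $\delta_i$. Each relation comes from a natural $A$-linear map of complexes. To check that such a map is a quasi-isomorphism we may forget $A$, and argue in $\Rep B$.

\subsection{Test Modules}

A \emph{test module} is a $U_B$-module of the form $V\otimes\bC_{-\mu}$, where $V\in\rep G$ and $\mu$ is dominant.

\begin{lem}\label{lem:test}
Let $F$ be an additive functor from $\Rep B$ to vector spaces which commutes with filtered colimits. If $F$ vanishes on test modules, then it vanishes on injective modules.
\end{lem}

\begin{proof}
It is enough to consider $J_\lambda$. For $\nu$ sufficiently dominant, $V_\nu\otimes\bC_{\lambda-\nu}$ is a test module. Its socle is $\bC_\lambda$, so it embeds in $J_\lambda$. Now $J_\lambda$ has the character of a Verma module, and so the embedding is bijective on any given finite set of weight spaces once $\nu$ is large. Thus every finite-dimensional submodule of $J_\lambda$ lies in a test submodule. It follows that every element of $F(J_\lambda)$ comes from a test module, and is zero.
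\end{proof}

\subsection{The Case of a Single Root Vector}

As an $L_S$-module, derived induction from $B$ to $P_S$ agrees with derived induction from $B\cap L_S$ to $L_S$ \cite{APW}. For $S=\{i\}$, the latter involves only the root vector $E_i$. Explicitly, the multiplicity spaces of a simple $L_i$-module $V$ in the cohomology of $D_i(M)$ are the kernel and cokernel of
\[
E_i:\Hom(V,M)_0\to\Hom(V,M)_{\alpha_i}.
\]
The representation theory of $U_q(\mathfrak{sl}_2)$ now gives the following standard facts.

\begin{lem}\label{lem:rankone}
The complex $D_i(M)$ has cohomology only in degrees $0$ and $1$. If $M$ is finite-dimensional, then so is this cohomology, and its Euler characteristic is $\delta_i(\ch M)$. If $m:=\langle\mu,\alpha_i^\vee\rangle\geq-1$, then $D_i(\bC_{-\mu})$ has cohomology only in degree $0$, of dimension $m+1$.
\end{lem}

By Lemma \ref{lem:dol}, it follows that $D_i$ acts on the groups $K'^{\,B}_n(A)$. Moreover $D_i(\bC)\simeq\bC$, and so the natural map
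\begin{equation}\label{eq:unit}
Y\to\Ind_B^{P_i}(Y)\to D_i(Y)
\end{equation}
is a quasi-isomorphism for every $Y\in\Mod^{P_i}(A)$. The next result plays the role of the resolution of the diagonal of the projective line.

\begin{prop}\label{prop:diag}
For every $x\in K'^{\,B}_n(A)$, it holds that
\[
x=D_i(x)-e^{\varpi_i}D_i\big(e^{\alpha_i-\varpi_i}x\big).
\]
\end{prop}

\begin{proof}
We drop the index $i$, and write $\Ind$ for $\Ind_B^{P_i}$. Let $Q$ be the two-dimensional $U_{P_i}$-module with highest weight $\varpi$. It fits into an exact sequence of $U_B$-modules $0\to\bC_\varpi\to Q\to\bC_{\varpi-\alpha}\to0$. For $M\in\Mod^B(A)$, the inclusion, the tensor identity, and the projection give a natural map
\[
\iota:\Ind(M\otimes\bC_{\alpha-\varpi})\otimes\bC_\varpi\to\Ind(M\otimes\bC_{\alpha-\varpi}\otimes Q)\to\Ind(M).
\]
Its composition with evaluation at $1$ is zero. We claim that the complex
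\begin{equation}\label{eq:ses}
0\to\Ind(M\otimes\bC_{\alpha-\varpi})\otimes\bC_\varpi\xrightarrow{\ \iota\ }\Ind(M)\to M\to0
\end{equation}
is exact whenever $M$ is injective in $\Rep B$.

By Lemma \ref{lem:test}, applied to the cohomology of \eqref{eq:ses}, it suffices to treat test modules. By the first tensor identity, we may take $M=\bC_{-\mu}$. With $m=\langle\mu,\alpha^\vee\rangle\geq0$, the three terms have dimensions $m$, $m+1$, and $1$, and evaluation is surjective. The first two terms are spaces of functions on $U_{L_i}$, and $\iota$ is multiplication by a non-zero matrix coefficient of $Q$. Since $\OO_q(L_i)$ is a domain, $\iota$ is injective. This proves the claim.

Now let $M$ be arbitrary, and apply \eqref{eq:ses} to $M\otimes\Omega^\bullet$. We obtain a short exact sequence of exact functors. They are naturally quasi-isomorphic to $D_i(M\otimes\bC_{\alpha-\varpi})\otimes\bC_\varpi$, $D_i(M)$, and $M$, respectively. The additivity theorem gives the result.
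\end{proof}

\subsection{Composing the Functors}

For $A=\bC$ the following result goes back to \cite{APW}. We give a proof to make naturality in $A$-modules explicit.

\begin{prop}\label{prop:compose}
Let $s_{i_1}\cdots s_{i_l}$ be a reduced decomposition of the longest element $w_S$ of $W_S$. Then $\res\circ\Dol_{P_S}$ is naturally quasi-isomorphic to $\bD:=D_{i_1}\circ\cdots\circ D_{i_l}$.
\end{prop}

\begin{proof}
Write $\Ind$ for $\Ind_B^{P_S}$. Iterating \eqref{eq:unit} gives a natural quasi-isomorphism $Y\to\bD(Y)$, for $Y\in\Mod^{P_S}(A)$. Combining it with evaluation at $1$, we get a natural map
\[
\theta_M:\Ind(M)\to\bD(\Ind(M))\to\bD(M),\qquad M\in\Mod^B(A).
\]
We claim that $\theta_M$ is a quasi-isomorphism when $M$ is injective in $\Rep B$. Granting this, the maps
\[
\Dol_{P_S}(M)=\Ind(M\otimes\Omega^\bullet)\xrightarrow{\ \theta\ }\bD(M\otimes\Omega^\bullet)\longleftarrow\bD(M)
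\]
are quasi-isomorphisms for every $M$, as required.

Apply Lemma \ref{lem:test} to the cohomology of the cone of $\theta$. Together with the first tensor identity, it reduces the claim to $M=\bC_{-\mu}$, for $\mu$ dominant. The surjection $V_\mu^*\to\bC_{-\mu}$ and the maps \eqref{eq:unit} give a map
\[
V_\mu^*\to D_{i_k}\cdots D_{i_l}(\bC_{-\mu}).
\]
We show, by descending induction on $k$, that its target has cohomology only in degree $0$, and that this cohomology is the quotient $V_w(\mu)^*$ of $V_\mu^*$, where $w=s_{i_k}\cdots s_{i_l}$. For the empty word there is nothing to prove.

Suppose that $s_iw>w$, and put $X:=V_w(\mu)^*$. Since $X$ is a quotient of $V_\mu^*$, Lemma \ref{lem:rankone} shows that $H^1D_i(X)$ is a quotient of $H^1D_i(V_\mu^*)=0$. So the only cohomology of $D_i(X)$ is $\Ind_B^{P_i}(X)$, with character $\delta_i(\ch X)$. The kernel of $V_\mu^*\to\Ind_B^{P_i}(X)$ is the largest $U_{P_i}$-submodule annihilating $V_w(\mu)$. By \eqref{eq:kash}, the image is therefore $V_{s_iw}(\mu)^*$, and this has the same character as the whole module. The induction is complete.

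The surjection $V_\mu^*\to H^0\bD(\bC_{-\mu})=V_{w_S}(\mu)^*$ factors through $\theta$. Both $\Ind(\bC_{-\mu})$ and $V_{w_S}(\mu)^*$ are the simple $L_S$-module of lowest weight $-\mu$. Hence $\theta$ is a quasi-isomorphism for $M=\bC_{-\mu}$.
\end{proof}

It follows that, for $V\in\rep B$, the complex $\Dol_{P_S}(V)$ has finite-dimensional cohomology, with Euler characteristic $\delta_{w_S}(\ch V)$. By Lemma \ref{lem:dol}, each $\Dol_{P_S}$ induces a map on $K$-theory. In particular, we have a push-forward
\[
I:K'^{\,B}_n(A)\to K'^{\,G}_n(A),
\]
induced by $\Dol_G$. By Lemma \ref{lem:dol}(2) and additivity, it satisfies the projection formula
\begin{equation}\label{eq:proj}
I\big(f\cdot\res(y)\big)=\delta_{w_0}(f)\cdot y,\qquad f\in R(T),\ y\in K'^{\,G}_n(A).
\end{equation}

\subsection{From the Torus to the Quantum Group}

\begin{thm}\label{thm:torus}
For every $n\geq0$, an isomorphism is given by
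\[
K'^{\,G}_n(A)\otimes_{R(G)}R(T)\to K'^{\,T}_n(A),\qquad y\otimes f\mapsto f\cdot\res(y).
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:forget}, we may replace the target by $K'^{\,B}_n(A)$. Let $\mathcal H$ be the ring generated by $R(T)$ and symbols $\delta_i$, subject to $\delta_i^2=\delta_i$, the braid relations, and \eqref{eq:leibniz}. It is spanned over $R(T)$ by the elements $\delta_w$. These act independently on $R(T)$, and so $\mathcal H$ acts faithfully on $R(T)$. Thus \eqref{eq:dual} gives the identity
\begin{equation}\label{eq:one}
1=\sum_{w\in W}b_w\,\delta_{w_0}\,a_w\quad\text{in }\mathcal H.
\end{equation}

We check that $\delta_i\mapsto D_i$ defines an action of $\mathcal H$ on $K'^{\,B}_n(A)$. Idempotency follows from \eqref{eq:unit}. The braid relations follow from Proposition \ref{prop:compose}, for $|S|=2$. By Lemma \ref{lem:dol}(2), the operator $D_i$ is linear over $R(P_i)=R(T)^{s_i}$. Since $R(T)$ has basis $1,e^{\alpha_i-\varpi_i}$ over this subring, it suffices to check \eqref{eq:leibniz} for $f=e^{\alpha_i-\varpi_i}$. In this case it reads
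\[
D_i\circ e^{\alpha_i-\varpi_i}=e^{-\varpi_i}(D_i-1),
\]
which is Proposition \ref{prop:diag}.

By Proposition \ref{prop:compose}, the element $\delta_{w_0}$ acts as $\res\circ I$. Consider the map
\[
x\mapsto\sum_{w\in W}I(a_wx)\otimes b_w .
\]
It is a right inverse of the map in the statement by \eqref{eq:one}. It is a left inverse by \eqref{eq:proj} and \eqref{eq:dual}.
\end{proof}

\section{The Comparison Theorem}

In this section we remove the torus action, one circle at a time, and arrive at the main theorem. For $0\leq j\leq r$, let $T_j\subseteq T$ be the subtorus with character lattice $\PP/\langle\varpi_1,\dots,\varpi_j\rangle$. Thus $T_0=T$, and $T_r$ is trivial. The following lemma is a form of a well-known argument for graded rings \cite{VdB}.

\begin{lem}\label{lem:circle}
For $1\leq j\leq r$, the tensor product induces an equivalence
\[
K'^{\,T_{j-1}}(A)\otimes_{K(\rep T_{j-1})}K(\rep T_j)\simeq K'^{\,T_j}(A).
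\]
\end{lem}

\begin{proof}
Put $H=T_{j-1}$, and let $z$ be a variable of weight $\varpi_j$. Setting $z=1$ identifies the quotient of $\md^H(A;\bC[z])$ by its $z$-torsion objects with $\md^{T_j}(A)$. Localisation and d\'evissage give a cofibre sequence
\[
K'^{\,H}(A)\to K\big(\md^H(A;\bC[z])\big)\to K'^{\,T_j}(A).
\]
For $A=\bC$ this is a sequence of left $K(\rep H)$-modules. Apply $K'^{\,H}(A)\otimes_{K(\rep H)}-$ to it. The tensor product of modules maps the resulting sequence to the sequence for $A$. This map is clearly an equivalence on the first term. By Proposition \ref{prop:quillen}, applied to $A$ and to $\bC$, it is an equivalence on the second term. Hence it is an equivalence on the third.
\end{proof}

\begin{thm}\label{thm:comparison}
For any left noetherian right $\OO_q(G)$-comodule algebra $A$, forgetting the coaction induces an equivalence
\[
K'^{\,G}(A)\otimes_{K(\rep G)}K(\bC)\simeq K'(A).
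\]
Consequently, there is a convergent spectral sequence
\[
E^2_{p,n}=\Tor^{R(G)}_p\!\big(K'^{\,G}_n(A),\bZ\big)\;\Longrightarrow\;K'_{p+n}(A),
\]
and $K'_0(A)\cong K'^{\,G}_0(A)\otimes_{R(G)}\bZ$.
\end{thm}

\begin{proof}
Since $R(T)$ is free over $R(G)$, the module $K_*(\rep T)$ is free over $K_*(\rep G)$. So on homotopy groups, the natural map
\[
K'^{\,G}(A)\otimes_{K(\rep G)}K(\rep T)\to K'^{\,T}(A)
\]
is the map of Theorem \ref{thm:torus}, and it is an equivalence. Applying Lemma \ref{lem:circle} for $j=1,\dots,r$ gives the first claim.

The K\"unneth spectral sequence \cite[IV.4.1]{EKMM} of the tensor product has as its second page the groups $\Tor^{K_*(\bC)\otimes R(G)}\big(K'^{\,G}_*(A),K_*(\bC)\big)$. The Koszul resolution of $\bZ$ over $R(G)$ is split over $\bZ$, and so it remains exact after tensoring with $K_*(\bC)$. This identifies the second page with the stated one. The last claim is the part of total degree zero.
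\end{proof}

\section{The $K$-Theory of Quantum Homogeneous Spaces}

In this section we apply the comparison theorem to coideal subalgebras of $\OO_q(G)$, whose equivariant $K$-theory is given by Takeuchi's equivalence, as in \cite{LZ}.

\subsection{The General Case}

By a \emph{quantum homogeneous space} we mean a right coideal subalgebra $A\subseteq\OO_q(G)$ over which $\OO_q(G)$ is left and right faithfully flat. Let $A^+$ be the kernel of the counit on $A$. We denote by $R_A$ the Grothendieck group of finite-dimensional comodules over the coalgebra $\OO_q(G)/A^+\OO_q(G)$.

The main examples come from cosemisimple quotient Hopf algebras $\OO_q(H)$. The algebra of left $\OO_q(H)$-coinvariants is a quantum homogeneous space \cite{MS}, which we denote by $\OO_q(G/H)$. In this case $R_A$ is the representation ring $R(H)$ of $\OO_q(H)$. Taking $H=L_S$ gives the quantum flag manifolds. The convention of \cite{OBS}, which uses right coinvariants, yields isomorphic algebras by transposition.

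\begin{thm}\label{thm:homog}
Every quantum homogeneous space $A$ is noetherian, and there is a spectral sequence
\[
\Tor^{R(G)}_p\!\big(K_n(\bC)\otimes R_A,\bZ\big)\;\Longrightarrow\;K'_{p+n}(A).
\]
If $A=\OO_q(G/H)$, then $K'(A)\simeq K(A)$. In particular, the homogeneous vector bundles give an isomorphism
\[
R(H)\otimes_{R(G)}\bZ\cong K_0(\OO_q(G/H)).
\]
\end{thm}

\begin{proof}
The noetherian property descends from $\OO_q(G)$ by faithful flatness. By \cite{Takeuchi}, the functor $M\mapsto M/A^+M$ identifies $\md^G(A)$ with the finite-dimensional comodules over the quotient coalgebra, and it commutes with tensoring by $\rep G$. D\'evissage gives $K'^{\,G}_n(A)\cong K_n(\bC)\otimes R_A$, and so Theorem \ref{thm:comparison} gives the spectral sequence.

For $A=\OO_q(G/H)$, projection onto the coinvariants is an $A$-bimodule map. Hence any $A$-module $M$ is a direct summand of $\OO_q(G)\otimes_AM$. The latter has a projective resolution over $\OO_q(G)$ of length at most the global dimension of $\OO_q(G)$, and its terms are flat over $A$. So the noetherian algebra $A$ has finite weak dimension, and therefore finite global dimension.
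\end{proof}

\subsection{The Quantum Flag Manifolds}

Since $R(L_S)$ is free over $R(G)$, the spectral sequence for $H=L_S$ is concentrated in the column $p=0$.

\begin{thm}\label{thm:flag}
For every quantum flag manifold, and every $n\geq0$, it holds that
\[
K_n(\OO_q(G/L_S))\cong K_n(\bC)\otimes\big(R(L_S)\otimes_{R(G)}\bZ\big)\cong K_n(\bC)^{|W/W_S|}.
\]
\end{thm}

\begin{cor}
For $0<q<1$, the inclusion of $\OO_q(G/L_S)$ in its $C^*$-completion induces an isomorphism on $K_0$.
\end{cor}

\begin{proof}
By \cite{NT}, the completions for $t\in[q,1]$ form a continuous field, and the evaluation maps from its algebra of sections are $KK$-equivalences. The fibre at $t=1$ is the algebra of continuous functions on $G/P_S$.

Any simple $L_S$-module $E$ is generated by an extremal weight vector of some $V_\lambda$, and occurs in $V_\lambda$ with multiplicity one. The associated homogeneous bundle is represented by the projection $u^*pu$, where $u$ is the unitary matrix of coefficients of $V_\lambda$, and $p$ is the orthogonal projection onto $E$. Both can be chosen to depend continuously on $t$. Hence the $KK$-equivalence takes the class of this bundle to the class of its classical counterpart. It follows that the composition
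\[
R(L_S)\otimes_{R(G)}\bZ\to K_0(\OO_q(G/L_S))\to K^0(G/P_S)
\]
is the classical map, which is an isomorphism \cite{Pittie,Steinberg}. The first arrow is an isomorphism by Theorem \ref{thm:flag}, and so the second is too.
\end{proof}

\subsection{The Quantum Coordinate Algebra}

For $A=\OO_q(G)$ the second page is $\Lambda^p(\bZ^r)\otimes K_n(\bC)$. Classically one can use the product on $K$-theory to show that the differentials vanish. We argue instead with the equivalence of spectra.

\begin{thm}\label{thm:group}
There is an equivalence $K(\OO_q(G))\simeq\bk\wedge(S^1)^r_+$. Hence
\[
K_n(\OO_q(G))\cong\bigoplus_{p=0}^{r}\Lambda^p(\bZ^r)\otimes K_{n-p}(\bC),\qquad n\geq0.
\]
In particular, $K_1(\OO_q(G))\cong\bC^\times\oplus\bZ^r$, and every finitely generated projective $\OO_q(G)$-module is stably free.
\end{thm}

\begin{proof}
Put $\mathbf E:=K(\rep G)$, and let $\varphi:\mathbf E\to\bk$ be the map of $\bk$-algebras induced by the forgetful functor. By the fundamental theorem of Hopf modules, taking the fibre at the counit identifies $\md^G(\OO_q(G))$ with finite-dimensional vector spaces, compatibly with the right action of $\rep G$. Theorem \ref{thm:comparison} now gives
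\[
K(\OO_q(G))\simeq\bk\otimes_{\mathbf E}\bk,
\]
where both module structures come from $\varphi$.

Let $m_i:=\dim V_{\varpi_i}-1$, and let $X_i:=V_{\varpi_i}\oplus\bC^{m_i}[1]$, a complex in $\rep G$ with zero differential. Its Euler characteristic as a complex of vector spaces is $1$. Fix a braiding on $\rep G$, and consider the assignment
\[
\bN^r\ni(n_1,\dots,n_r)\mapsto X_1^{\otimes n_1}\otimes\cdots\otimes X_r^{\otimes n_r}.
\]
This is a monoidal functor on the discrete monoid $\bN^r$. Its structure isomorphisms reorder the factors using the braidings $X_j\otimes X_i\to X_i\otimes X_j$, for $j>i$. They are associative because the two ways of reordering a triple product give the same positive permutation braid. We obtain a map of $\bk$-algebras $\bk[\bN^r]\to\mathbf E$. It is an equivalence, since the classes $[X_i]$ are polynomial generators of $R(G)$.

The map $\varphi$ sends each generator to $1\in\pi_0\bk$. Hence it extends over the localisation $\bk[\bZ^r]$, and
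\[
\bk\otimes_{\mathbf E}\bk\simeq\bk\otimes_{\bk[\bZ^r]}\bk .
\]
Left modules over $\bk[\bZ^r]$ are local systems of $\bk$-modules on the torus $B\bZ^r=(S^1)^r$. The left module $\bk$ is a local system $\mathcal L$ with invertible fibres, and the right module $\bk$ is its $\bk$-linear dual. The tensor product above is therefore the homotopy colimit of $\mathcal L^\vee\otimes_{\bk}\mathcal L$. Evaluation identifies this with the constant local system $\bk$, whose homotopy colimit is $\bk\wedge(S^1)^r_+$.

The formula for $K_n$ follows from the stable splitting of the torus. By Theorem \ref{thm:homog}, the group $K_0\cong\bZ$ is generated by the free module of rank one, which gives the last claim.
\end{proof}

\subsection{Some Examples}

\begin{eg}
For quantum projective $m$-space we have $R(L_S)\otimes_{R(G)}\bZ\cong\bZ[x]/(1-x)^{m+1}$, where $x$ is the class of the tautological line bundle. So any $m+1$ consecutive line modules form a basis of the algebraic $K_0$-group. For any full quantum flag manifold, $K_0$ is the quotient of $\bZ[\PP]$ by the ideal generated by the elements $\ch V-\dim V$, for $V\in\rep G$. In particular, it is generated by line modules.
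\end{eg}

\begin{eg}
The quantum sphere $\OO_q(S^{2m+1})$ corresponds to $\mathrm{SL}_m\subseteq\mathrm{SL}_{m+1}$. The restriction map on representation rings is surjective. Its kernel is generated by the alternating sum of the exterior powers of the vector representation, which can be taken as one of a set of polynomial generators. Hence the spectral sequence has two columns, each equal to $K_*(\bC)$, and it degenerates. The counit splits the resulting extension, giving
\[
K_n(\OO_q(S^{2m+1}))\cong K_n(\bC)\oplus K_{n-1}(\bC).
\]
\end{eg}

\begin{eg}
Torsion can occur. For $H$ the centre of $\mathrm{SL}_2$, we get
\[
K_0(\OO_q(\mathrm{PSL}_2))\cong\bZ[t]/(t^2-1,\,2t-2)\cong\bZ\oplus\bZ/2 .
\]
\end{eg}

\subsection{Some Problems}

For a general $\OO_q(G/H)$, Theorem \ref{thm:homog} determines $K_0$ and the second page of the spectral sequence, but we have not determined the differentials.

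\begin{problem}
Let $\OO_q(H)$ deform a closed Poisson--Lie subgroup. Are the groups $K_n(\OO_q(G/H))$ isomorphic to $K_n(G/H)$ for all $n$?
\end{problem}

For the quantum symmetric spaces, the theorem concerns $K'$ rather than $K$.

\begin{problem}
Determine which quantum homogeneous spaces of $\OO_q(G)$ have finite global dimension.
\end{problem}

\appendix

\section{Filtered Algebras and $K$-Theory}

In this appendix we adapt Theorems 6 and 7 of \cite[\textsection6]{Quillen}. A version equivariant for $U_q(\mathfrak g)$ appears in \cite{LZ}. We need coefficients in $A$, and a category $\Rep H$ that need not be semisimple, so we give the proof.

Let $H$ be any of the subgroups of \textsection\ref{ss:equiv}. For an algebra $\Gamma$ in $\Rep H$, let $\md^H(A;\Gamma)$ be the category of $A$-$\Gamma$-bimodules in $\Rep H$ that are finitely generated as bimodules.

\begin{prop}\label{prop:quillen}
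Let $\Gamma$ be a graded algebra which is an iterated Ore extension of $\bC$, in finitely many homogeneous generators of positive degree. Suppose that $\Gamma$ is an algebra in $\Rep H$, and that each $\Gamma_{\leq n}$ is a subobject. Then $M\mapsto M\otimes\Gamma$ induces an equivalence
\[
K'^{\,H}(A)\simeq K\big(\md^H(A;\Gamma)\big).
\]
\end{prop}

\begin{proof}
Let $\Theta$ be either the associated graded algebra $\gr\Gamma$, or the Rees algebra $\widetilde\Gamma=\bigoplus_n\Gamma_{\leq n}z^n$. It is an algebra in $\Rep H$ whose homogeneous components are finite-dimensional subobjects. As an abstract algebra it is $\Gamma$ or $\Gamma[z]$, respectively. Hence $\Theta$ has finite global dimension, and $A\otimes\Theta^{\mathrm{op}}$ is left noetherian by the Hilbert basis theorem. So the finitely generated $\bZ$-graded $A$-$\Theta$-bimodules in $\Rep H$ form an abelian category $\mathcal G_\Theta$. We claim that the functors $M\mapsto M\otimes\Theta(-n)$, for $n\in\bZ$, induce an isomorphism
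\begin{equation}\label{eq:graded}
K'^{\,H}_*(A)\otimes\bZ[t^{\pm1}]\cong K_*(\mathcal G_\Theta).
\end{equation}

Let $\mathcal F\subseteq\mathcal G_\Theta$ consist of the objects that are free as graded $\Theta$-modules. A graded projective $\Theta$-module that is bounded below is free, so $\mathcal F$ is closed under extensions and kernels of surjections. Each $Y\in\mathcal G_\Theta$ is a quotient of a finite sum of the objects $Y_n\otimes\Theta(-n)$. Since $\Theta$ has finite global dimension, $Y$ has a finite resolution by objects of $\mathcal F$. Thus $K(\mathcal F)\simeq K(\mathcal G_\Theta)$.

For $Y\in\mathcal F$, put $Q_n(Y):=(Y/Y\Theta_{>0})_n\in\md^H(A)$, and let $F_nY$ be the subobject generated in degrees at most $n$. By freeness, $Q_n$ and $F_n$ are exact on $\mathcal F$, and
\[
F_nY/F_{n-1}Y\cong Q_n(Y)\otimes\Theta(-n).
\]
On the subcategory of objects generated in degrees $-m,\dots,m$, the additivity theorem shows that the functors $Q_n$ are inverse, on $K$-groups, to the functors $M\mapsto M\otimes\Theta(-n)$. Letting $m$ grow gives \eqref{eq:graded}.

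Setting $z=1$ identifies the quotient of $\mathcal G_{\widetilde\Gamma}$ by its $z$-torsion objects with $\md^H(A;\Gamma)$. Here we use that any finitely generated object is generated by a finite-dimensional subobject in $\Rep H$, and so lifts to $\mathcal G_{\widetilde\Gamma}$. By d\'evissage, the torsion objects have the same $K$-theory as $\mathcal G_{\gr\Gamma}$. We get a long exact sequence
\[
\cdots\to K_n(\mathcal G_{\gr\Gamma})\to K_n(\mathcal G_{\widetilde\Gamma})\to K_n\big(\md^H(A;\Gamma)\big)\to\cdots.
\]
The exact sequence $0\to\widetilde\Gamma(-1)\to\widetilde\Gamma\to\gr\Gamma\to0$ shows that, under \eqref{eq:graded}, the first map is multiplication by $1-t$. This is injective with cokernel $K'^{\,H}_n(A)$, and the induced isomorphism onto the third group is given by $M\mapsto M\otimes\Gamma$.
\end{proof}

\end{document}
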